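\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\title{A Model Variance Estimator with Optimal Bias Rates\\ for an Area Level Small Area Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Fay--Herriot model with $m$ areas, Hirose and Lahiri found a strictly positive estimator of the model variance $A$ under which the shrinkage factor and the mean squared error (MSE) of the empirical best linear unbiased predictor are estimated with bias $o(m^{-1})$. We determine how small these biases can be. Our estimator of $A$ is explicit and strictly positive. It estimates the shrinkage factor efficiently, with bias at most $Cm^{-1/2}\exp\{-cm\min(A,1)^2\}$ for all $A\ge0$. We also give an efficient MSE estimator that is exactly unbiased, and a strictly positive version whose bias obeys the same bound. No estimator that respects the range of its target can improve this rate, apart from the constants. The plug-in Taylor series and bootstrap MSE estimators have bias $O(m^{-2})$. For the bootstrap this is best possible: in unbalanced designs, no efficient estimator satisfying standard moment conditions makes both the shrinkage bias and the bootstrap bias $o(m^{-2})$.
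\end{abstract}

\section{Introduction}

A survey designed for national estimates seldom has enough observations in each county or district. Statistical agencies therefore use a model to combine the direct survey estimates with auxiliary data, and publish each resulting figure with a measure of its uncertainty. Rao and Molina (2015) and Rao and Rao (2026) review the subject. We work with the model of Fay and Herriot (1979).

\medskip
\noindent{\bf The Fay--Herriot model.} Independently for $j=1,\dots,m$:
\begin{description}
\item Level 1 (sampling model): $y_j=\theta_j+e_j$, with $e_j\sim N(0,D_j)$ independent of $\theta_j$;
\item Level 2 (linking model): $\theta_j\sim N(x_j'\beta,A)$.
\end{description}
The variances $D_j$ and the $m\times p$ matrix $X=(x_1,\dots,x_m)'$ are known, while $\beta\in R^p$ and $A\ge0$ are unknown. Put $V=\diag(A+D_j)$ and $P=V^{-1}-V^{-1}X(X'V^{-1}X)^{-1}X'V^{-1}$. We fix an area $i$ and mostly drop its index:
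\[
D=D_i,\qquad B=B(A)=\frac{D}{A+D},\qquad q=x_i'(X'X)^{-1}x_i,\qquad n=m-p .
\]
Primes denote transposes and dots denote derivatives.

The best linear unbiased predictor of $\theta_i$ is $\hat\theta_i(A)=(1-B)y_i+Bx_i'\hat\beta(A)$, where $\hat\beta(A)$ is the weighted least squares estimator. Its MSE is $G=g_1+g_2$, with
\[
g_1(A)=D(1-B),\qquad g_2(A)=B^2x_i'(X'V^{-1}X)^{-1}x_i .
\]
Substituting an estimator $\hat A$ gives the empirical predictor (EBLUP), whose MSE we write as $M(A)=E\{\hat\theta_i(\hat A)-\theta_i\}^2$. For likelihood-type estimators, $M$ is approximated by
\[
M_{approx}=g_1+g_2+g_3,\qquad g_3(A)=2D^2/\{(A+D)^3\tr V^{-2}\}.
\]

Morris (1983) stressed that the shrinkage factor $B$ matters more for prediction than $A$ does, and used an exactly unbiased estimator of $B$ when the $D_j$ are equal. For unequal $D_j$, Hirose and Lahiri (2017, Theorem 1) constructed an area specific adjusted likelihood estimator with four properties at each fixed $A>0$:
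\begin{description}
\item Property 1: $B(\hat A)$ is efficient and has bias $o(m^{-1})$;
\item Property 2: $0<B(\hat A)<1$;
\item Property 3: the Taylor series estimator $M_{approx}(\hat A)$ has bias $o(m^{-1})$;
\item Property 4: the uncorrected parametric bootstrap MSE estimator has bias $o(m^{-1})$.
\end{description}
Hirose and Lahiri (2021) gave a Bayesian counterpart. Hirose and Mano (2020) extended the adjustment to general estimands and noted that it can be continued to higher orders. Bootstrap iteration also removes any fixed number of terms from the bias of a smooth functional (Hall and Martin 1988; Koltchinskii and Zhilova 2019).

For the MSE, the customary standard is again a bias of $o(m^{-1})$ (Prasad and Rao 1990; Datta and Lahiri 2000; Das et al.\ 2004). Other nonnegative estimators that meet it were given by Lahiri et al.\ (2007) and Hirose (2016). The identity of Stein (1981) yields exactly unbiased MSE estimators; see Datta et al.\ (2011). These contain the squared residual of the single area $i$, so they are inconsistent, and they can be negative.

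One would most like Properties 1--4 to hold with no bias at all, for every $A\ge0$ and every design. We show that this is impossible and find how close one can come. The bias of the shrinkage factor can be made exponentially small. So can the bias of a positive and efficient MSE estimator. The uncorrected bootstrap stops at the order $m^{-2}$ in unbalanced designs. Our upper bounds hold in finite samples, include $A=0$, and need no restriction on $p$ or on the leverages.

Section 2 defines the estimators and states the main theorem. Section 3 gives the lower bounds, and Section 4 treats the balanced case. The proofs are in the Appendix.

\section{A New Estimator of $A$}

Suppose that $0<D_L\le D_j\le D_U$ for all $j$. Choose an $m\times n$ matrix $K$ with $K'X=0$, $K'K=I$ and
\[
K'\diag(D_j)K=\Lambda=\diag(\lambda_1,\dots,\lambda_n),\qquad D_L\le\lambda_1\le\dots\le\lambda_n\le D_U .
\]
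Let $k'$ be the $i$th row of $K$, and put $\Sigma_a=aI+\Lambda$. Then $z=K'y\sim N(0,\Sigma_A)$ and $P=K\Sigma_A^{-1}K'$. Since $y-X\hat\beta(A)=VPy$,
\begin{equation}\label{blup}
\hat\theta_i(a)=y_i-Dk'\Sigma_a^{-1}z,\qquad G(a)=D-D^2k'\Sigma_a^{-1}k .
\end{equation}
Write $\av\cdot$ for an average over $j=1,\dots,n$, and put
\[
w_j=z_j^2,\qquad s=\av w,\qquad \tilde A=\av{w-\lambda},\qquad \delta_j=D-\lambda_j,\qquad \Delta=\max_j|\delta_j| .
\]
Here $\tilde A$ is the untruncated Prasad--Rao estimator.

Fix a convex $C^\infty$ function $\phi$ with $\phi(u)=1/2$ for $u\le0$ and $\phi(u)=u$ for $u\ge1$. The smooth floor $[u]_a=a\phi(u/a)$ satisfies $\max(u,a/2)\le[u]_a\le\max(u,a)$. Our pilot estimators are
\[
\bar A=[\tilde A+D_L]_{D_L/2}-D_L,\qquad T=\bar A+D,\qquad \bar B=D/T .
\]
Thus $T\ge D_L/4$, and $\bar A=\tilde A$ whenever $\tilde A\ge-D_L/2$.

We first remove the bias of $\bar B$. For $t\ge0$ with $t\Delta<1$, let
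\[
\Gamma(t)=\prod_j(1+t\delta_j)^{-1/2}\exp\Big\{-\frac{tw_j}{2(1+t\delta_j)}\Big\}.
\]
From $Ee^{-aw_j/2}=\{1+a(A+\lambda_j)\}^{-1/2}$ we get
\begin{equation}\label{laplace}
E\Gamma(t)=\{1+t(A+D)\}^{-n/2},\qquad \frac{(n-2)D}{2}\int_0^\infty\{1+t(A+D)\}^{-n/2}dt=B .
\end{equation}
Formally, $\Gamma$ balances the design by adding noise of possibly negative variance $\delta_j$ to $z_j$, in the spirit of Stefanski (1989). We have $\log\Gamma(t)=-nt(\tilde A+D)/2+\psi(t)$, where
\[
\psi(t)=\frac12\sum_j\Big\{t\delta_j-\log(1+t\delta_j)+\frac{t^2\delta_jw_j}{1+t\delta_j}\Big\}.
\]
With $t_0=D_L/(28D_U\Delta)$, which is infinite if $\Delta=0$, we therefore define
\[
U=\frac{(n-2)D}{2}\int_0^\infty\exp\{-ntT/2+\psi(\min(t,t_0))\}\,dt .
\]

The statistic $U$ is nearly unbiased, but it is inefficient when the $D_j$ differ. We restore efficiency by adding a statistic of mean zero. For a smooth vector field $F$ on $R^n$, let
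\begin{equation}\label{Ndef}
W=\frac{(n-1)F+(z'\nabla)F-z\dv F}{n},\qquad N[F]=z'W-\dv(\Lambda W).
\end{equation}
Control variates obtained by integration by parts are familiar in simulation (Mira et al.\ 2013). The feature needed here is that $\dv W=0$, which gives $EN[F]=0$ whatever the value of $A$.

For $f=B$ or $f=G$, let $N_f$ be $N[F]$ for the field
\[
F_j=h_jz_j/n,\qquad h_j=\dot f(\bar A)\,(\bar A+\lambda_j)^{-2}/\av{(\bar A+\lambda)^{-2}} .
\]
Formula (\ref{Nf}) gives $N_f$ explicitly. With $\varepsilon=n^{-1/2}$, the proposed estimators are
\begin{equation}\label{est}
\tilde B=U+N_B,\qquad B^\circ=[\tilde B]_{\bar B/2},\qquad \hat B=1-[1-B^\circ]_{\varepsilon},\qquad \hat A=D(1-\hat B)/\hat B .
\end{equation}

From now on $M(A)$ is the MSE of the EBLUP based on (\ref{est}). The Taylor series and bootstrap estimators are
\[
\hat M=M_{approx}(\hat A),\qquad \hat M^{boot}=E_*\{\hat\theta_i(\hat A^*,y^*)-\theta_i^*\}^2=M(\hat A).
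\]
As in Hirose and Lahiri (2021), $E_*$ refers to the model with variance $\hat A$. By translation invariance the value of $\beta$ in that model is immaterial.

The same device removes the noise from Stein's unbiased estimator. Put $\gamma=Dk'\Sigma_{\hat A}^{-1}z$ and $H(a)=D^2\Sigma_a^{-1}kk'\Sigma_a^{-1}$, and define
\begin{equation}\label{Mt}
\tilde M=(D-2Dk'\nabla\gamma+\gamma^2)-N[H(\hat A)z]+N_G,\qquad \hat M^+=\max(\tilde M,D/n).
\end{equation}

\begin{thm}\label{main}
Under condition R1 of Appendix A, there are $c,C>0$, depending only on $D_L$ and $D_U$, such that the following hold for all $X$, $i$, $\beta$ and $A\in[0,\infty)$. Put
\[
\rho=n^{-1/2}\exp\{-cn\min(A,1)^2\},\qquad \kappa=(p+1)/n^2+q/n .
\]
\begin{description}
\item (i) $|E\hat B-B|\le C\rho$ and $\Big|\Var\hat B-\dfrac{2D^2}{(A+D)^4\tr P^2}\Big|\le C(n^{-2}+n^{-1/2}\rho)$.
\item (ii) For all data, $0<\hat B\le1-1/(2\sqrt n)$, and $\hat A$, $\hat M$, $\hat M^{boot}$, $\hat M^+$ are strictly positive.
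\item (iii) $|E\hat M-M(A)|\le C(\kappa+\rho)$.
\item (iv) $|E\hat M^{boot}-M(A)|\le C(\kappa+\rho)$.
\item (v) $E\tilde M=M(A)$ exactly, and $|E\hat M^+-M(A)|\le C\rho$. The variances of $\tilde M$ and $\hat M^+$ are within $C(n^{-3/2}+n^{-1/2}\rho)$ of $2\dot G(A)^2/\tr P^2$.
\end{description}
\end{thm}
The proof is in Appendix B. The leading variance terms are the Cram\'er--Rao bounds for $B$ and $G$ in the residual likelihood.

In the setting of Hirose and Lahiri, $A>0$ is fixed and R2--R3 also hold. Then $\rho=O(e^{-cm})$ with $c$ depending on $A$, $\kappa=O(m^{-2})$, and $\tr P^2=\tr V^{-2}+O(1)$. So their shrinkage bias $o(m^{-1})$ becomes exponentially small, and their other three remainders $o(m^{-1})$ become $O(m^{-2})$.

\section{Limits to Further Bias Reduction}

Nonnegativity and unbiasedness are known to conflict for quadratic estimators of variance components (Pukelsheim 1981). The next theorem measures this conflict for arbitrary estimators of our two targets.

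\begin{thm}\label{lower}
Assume R1--R3. For each $m$, let $b(A)$ be the bias at $\beta=0$ of either an estimator of $B$ that never exceeds $1$, or a nonnegative estimator of $M(A)$. There are positive constants $c$, $C$, $a_0$, $C_J$ such that, for large $m$:
\begin{description}
\item (i) $\sup_{0\le A\le m^{-1/2}}|b(A)|\ge cm^{-1/2}$;
\item (ii) $\sup_{a\le A\le2a}|b(A)|\ge e^{-Cma^2}$ for $(m^{-1}\log m)^{1/2}\le a\le a_0$, provided the second moment of the estimator at $A=0$ is bounded;
\item (iii) $\sup_{A\in J}|b(A)|\ge e^{-C_Jm}$ for each fixed nondegenerate interval $J\subset[0,\infty)$.
\end{description}
\end{thm}
See Appendix C. The rate $\rho$ is therefore optimal, up to its constants, at the boundary, in the interior and in between. Part (i) also shows that no estimator with Property 2 can have Property 1 uniformly in $A$.

We next ask whether a better estimator of $A$ could improve part (iv) of Theorem \ref{main}.

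\begin{thm}\label{barrier}
Assume R1--R3 and $\liminf_m m^{-1}\sum_j(D_j-D_i)^2>0$. Let $J\subset(0,\infty)$ be a nondegenerate compact interval. Let $\check A\ge0$ be any function of $z$, let $\check B=B(\check A)$, and let $\check M(A)$ be the MSE of $\hat\theta_i(\check A)$. Suppose that, uniformly on $J$,
\begin{equation}\label{regular}
\begin{gathered}
\Var\check B=\frac{2D^2}{(A+D)^4\tr V^{-2}}+o(m^{-1}),\qquad \check M(A)=M_{approx}(A)+o(m^{-1}),\\
E(\check A-A)^6=O(m^{-3}).
\end{gathered}
\end{equation}
Then
\[
\liminf_{m\to\infty}\ m^2\sup_{A\in J}\big\{|E\check B-B|+|E\check M(\check A)-\check M(A)|\big\}>0 .
\]
\end{thm}
See Appendix D. No smoothness of $\check A$ is required. Our estimator satisfies (\ref{regular}) by Theorem \ref{main}(i) and Lemmas \ref{stoch} and \ref{mom}. Hence its largest bootstrap bias on $J$ is of exact order $m^{-2}$.

\section{The balanced case: $D_j=D$, $j=1,\dots,m$}

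Take $D_L=D_U=D$. Then $\psi=0$ and $N_B=0$. For $n\ge4$, our $\hat B$ equals the unbiased estimator $\hat B_U=(n-2)D/|z|^2$ of Morris (1983) whenever $\hat B_U\le1-n^{-1/2}$. So (\ref{est}) extends that estimator to unequal sampling variances. Appendix E shows that
\begin{equation}\label{bal}
E\hat M^{boot}-M(A)=O(\rho),\qquad E\hat M-M(A)=\frac{2DB(mq-p)}{mn}+O(\rho).
\end{equation}
By the first relation, the imbalance condition in Theorem \ref{barrier} cannot be dropped. By the second, the order $m^{-2}$ in Theorem \ref{main}(iii) is attained by our estimator.

\section{Concluding Remarks}

We have found the optimal bias rate for range-preserving estimators of the shrinkage factor and of the MSE, and shown that it is compatible with efficiency. We have not found the best constant in the exponent. Nor have we decided whether another estimator of $A$ can keep part (i) of Theorem \ref{main} while improving part (iii).

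The constants deteriorate as $D_U/D_L$ grows, and we make no claim about numerical performance for small $m$. Models with several unknown variance components are not covered.

\appendix
\section{Regularity conditions and Lemmas 1--4}

\begin{description}
\item {\it R1:} $\mathrm{rank}(X)=p$, $n=m-p\ge3$, and $0<D_L\le D_j\le D_U<\infty$ for all $j$.
\item {\it R2:} As $m\to\infty$, $p$ is bounded and $i$, $D_i$, $D_L$, $D_U$ are fixed.
\item {\it R3:} $\max_jx_j'(X'X)^{-1}x_j=O(m^{-1})$.
\end{description}
Appendices A, B and E use only R1. In them, $c$, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ depend only on $D_L$, $D_U$ and the order of any moment being taken. We write
\[
\tau=A+D,\qquad \pi_n(A)=\exp\{-cn\min(A,1)^2\},
\]
where $c$ may decrease from one occurrence to the next.

\begin{lem}\label{zero}
If $F$ and its first two derivatives grow at most polynomially, then $EN[F]=0$ for every $A$. If $F=H(\alpha)z$ for a symmetric matrix function $H$ and a scalar statistic $\alpha$ with gradient $\alpha_z$ and Hessian $\alpha_{zz}$, then
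\begin{equation}\label{NH}
N[F]=z'Hz-\tr(\Sigma_{\tilde A}H)-\alpha_z'\Sigma_{\tilde A}\dot Hz+R/n,
\end{equation}
where
\begin{align*}
R={}&(z'\alpha_z)\{z'\dot Hz-\tr(\Lambda\dot H)-\alpha_z'\Lambda\ddot Hz\}+(z'\Lambda\alpha_z)\{\tr\dot H+\alpha_z'\ddot Hz\}\\
&+\alpha_z'(\dot H\Lambda-\Lambda\dot H)z+z'(\Lambda\alpha_{zz}-\alpha_{zz}\Lambda)\dot Hz .
\end{align*}
\end{lem}
\begin{proof}
We have $\dv\{(z'\nabla)F\}=\dv F+z'\nabla\dv F$ and $\dv(z\dv F)=n\dv F+z'\nabla\dv F$. Hence $\dv W=0$. Stein's identity gives $Ez'W=E\dv(\Lambda W)+AE\dv W$, which proves the first claim.

For the second, $W=Hz+n^{-1}(z'\alpha_z)\dot Hz-n^{-1}zf$ with $f=\tr H+\alpha_z'\dot Hz$. The last term contributes $-\tilde Af+n^{-1}z'\Lambda\nabla f$ to $N[F]$. The product rule then gives (\ref{NH}).
\end{proof}

Taking $\alpha=s$ and $H=\diag(h_j)/n$, with dots now denoting derivatives in $s$, we obtain
\begin{equation}\label{Nf}
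\begin{split}
N_f={}&\av{h(w-\lambda-\tilde A)}+\frac2n\big\{\av{(\av\lambda-\lambda)\dot hw}+\av{\lambda w}\av{\dot h}-s\av{\lambda\dot h}\big\}\\
&+\frac4{n^2}\big\{\av{\lambda w}\av{\ddot hw}-s\av{\lambda\ddot hw}\big\}.
\end{split}
\end{equation}

To obtain bounds that are free of the dimension, we use the norm $\|v\|=n^{-1}\max_l|\sum_{j\le l}v_j|$ on $R^n$. Euclidean and operator norms are written $|\cdot|$. Summation by parts gives
\begin{equation}\label{abel}
|\av{av}|\le\|(a_jv_j)_j\|\le\Big(\max_j|a_j|+\sum_j|a_{j+1}-a_j|\Big)\|v\| .
\end{equation}
The factor in parentheses is at most $3\max|a_j|$ for a monotone sequence. It is at most $C(\sup|f|+\sup|\dot f|)$ if $a_j=f(\lambda_j)$.

Let $\cS^\nu$ be the class of smooth functions $F$ of $w\in[0,\infty)^n$ whose differentials satisfy
\[
|d^rF(w)[v^1,\dots,v^r]|\le CT^{\nu-r}\|v^1\|\cdots\|v^r\|,\qquad r=0,1,2,3 .
\]
Exponents add under multiplication, $\cS^\nu$ increases with $\nu$, and a fixed smooth function of a member of $\cS^0$ is in $\cS^0$.

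Note that $\bar A+\lambda\asymp T\asymp1+s$ for $\lambda\in[D_L,D_U]$, and that $T\in\cS^1$. Suppose that $|\partial_s^r\partial_\lambda^la(s,\lambda)|\le CT^{\nu-r}$ for $r\le3$ and $l\le1$. Then (\ref{abel}) gives
\begin{equation}\label{basic}
\av{a(s,\lambda)}\in\cS^\nu,\qquad \av{a(s,\lambda)w}\in\cS^{\nu+1}.
\end{equation}

\begin{lem}\label{det}
Let $\Phi_f=f(\bar A)+\av{h(w-\lambda-\tilde A)}$ for $f=B,G$.
\begin{description}
\item (i) The functions $\Phi_B$, $\Phi_G-D$, $N_G$, $n(\tilde B-\Phi_B)$ and $n\{G(\bar A)+N_G-\Phi_G\}$ belong to $\cS^{-1}$.
\item (ii) $\hat B\asymp1/T$. The derivatives of $\hat A$ in $z$ satisfy, for every $v\in R^n$,
\[
|\hat A_z'v|\le C\|(v_jz_j)_j\|,\qquad |\hat A_z|\le C(T/n)^{1/2},\qquad |\hat A_{zz}|\le Cn^{-1/2}.
\]
\end{description}
\end{lem}
\begin{proof}
(i) The functions $h$, $\dot h$, $\ddot h$ satisfy the hypothesis of (\ref{basic}) with $\nu=-2,-3,-4$. By (\ref{Nf}), it remains only to show that $n(U-\bar B)\in\cS^{-1}$.

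For $t\le t_0$ we have $t\Delta\le1/2$. Since $s\le T+\Delta$ and $\Delta\le4TD_U/D_L$,
\[
|\psi(t)|\le\tfrac12nt^2\Delta(\Delta+2s)\le7nt^2\Delta TD_U/D_L\le ntT/4 .
\]
The function $\psi(t)$ is affine in $w$, with monotone coefficients. So for all $t>0$, the function $\psi_*=\psi(\min(t,t_0))$ satisfies
\[
|\psi_*|\le\min(Cnt^2T,\ ntT/4),\qquad |d\psi_*[v]|\le Cn\min(t^2,t)\|v\| .
\]
Now
\[
U-\bar B=-\frac{2\bar B}n+\frac{(n-2)D}2\int_0^\infty e^{-ntT/2}(e^{\psi_*}-1)\,dt .
\]
The $r$th differential of the integrand has norm at most $CT^{1-r}nt^2(1+ntT)^re^{-ntT/4}$. The integral of this bound is $O(n^{-2}T^{-2-r})$, as required.

(ii) By (i), $B^\circ=(\bar B/2)\phi(2\tilde B/\bar B)\in\cS^{-1}$, and $B^\circ\ge\bar B/4$. Moreover,
\begin{equation}\label{clip}
\min(B^\circ,1-\varepsilon)\le\hat B\le\min(B^\circ,1-\varepsilon/2).
\end{equation}
Hence $\hat B\asymp1/T$. The map $B^\circ\mapsto\hat B$ has first derivative in $[0,1]$ and second derivative $O(\sqrt n)$. Therefore $\hat A=D/\hat B-D$ satisfies
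\[
|d\hat A[v]|\le C\|v\|,\qquad |d^2\hat A[v,v]|\le C\sqrt n\,T^{-1}\|v\|^2 .
\]
With products of vectors taken coordinatewise, $\hat A_z'v=2d\hat A[vz]$ and $v'\hat A_{zz}v=2d\hat A[vv]+4d^2\hat A[vz,vz]$. The claims follow from $\|vz\|\le|v||z|/n$ and $|z|^2\le CnT$.
\end{proof}

The law $N(0,\Sigma_A)$ of $z$ also makes sense for $-D_L/4\le A<0$, and Appendix C will need these values. For $A\ge-D_L/4$, put $A_-=\max(-A,0)$ and
\[
w^0=Ew,\qquad \eta=\frac{\|w-w^0\|}\tau,\qquad \xi_j=\frac{z_j}{(A+\lambda_j)^{1/2}},\qquad \chi_j=\xi_j^2-1,
\]
\[
S=\frac{\av{(A+\lambda)^{-2}(w-w^0)}}{\av{(A+\lambda)^{-2}}}.
\]
Then $ES=0$, $\Var S=2/\tr\Sigma_A^{-2}$ and $|S|\le C\tau\eta$. Doob's maximal inequality and the moment generating function of $\chi_j$ give
\begin{equation}\label{tail}
\Pr(\eta>t)\le2e^{-cn\min(t,t^2)},\qquad E\eta^r\le Cn^{-r/2}.
\end{equation}
Let $\cG=\{\eta\le\eta_0\}$ for a sufficiently small constant $\eta_0$, so that $\Pr(\cG^c)\le2e^{-cn}$. Since $|\tilde A-A|\le\tau\eta$, on $\cG$ we have $\bar A=\tilde A$ and $T\asymp\tau$ along the whole segment from $w^0$ to $w$. Everywhere, $T\le C\tau(1+\eta)$.

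\begin{lem}\label{stoch}
Let $A\ge-D_L/4$.
\begin{description}
\item (i) On $\cG$,
\begin{align*}
\tau(\tilde B-B)&=L_1+L_2+O(\eta^3+\eta/n),\\
G(\tilde A)+N_G&=G(A)+\dot G(A)S+O(\eta^2+1/n).
\end{align*}
Here $L_1=-BS=n^{-1}\sum c_j\chi_j$ and $L_2=c_0/n+n^{-2}\sum c_{jl}\chi_j\chi_l$ have bounded nonrandom coefficients, $L_1=O(\eta)$, and $L_2=O(\eta^2+1/n)$.
\item (ii) On $\cG$, $\tau|\hat B-B|\le C(\eta+\varepsilon+A_-)$. Everywhere,
\[
|\hat B-B|+|\tilde B-B|+|\hat A-A|/\tau\le C(\eta+\varepsilon+A_-).
\]
\item (iii) For $A\ge0$ there is an event $\cE\subset\cG$, with $\Pr(\cE^c)\le C\pi_n(A)$, on which $\hat B=\tilde B$ and $\hat A\ge c\min(A,1)$. In particular, $E\pi_n(\hat A)\le C\pi_n(A)$.
\end{description}
\end{lem}
\begin{proof}
(i) At $w^0$ we have $w-\lambda-\tilde A=0$ and $\av h=\dot f(A)$. Hence $\Phi_f(w^0)=f(A)$ and
\[
d\Phi_f(w^0)[v]=\dot f(A)\av v+\av{h(v-\av v)}=\av{hv}.
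\]
For $v=w-w^0$ this equals $\dot f(A)S$. Apply Taylor's theorem and Lemma \ref{det}(i). The $c_{jl}$ are bounded because each coordinate vector has $\|\cdot\|$-norm $1/n$.

(ii) The first claim is trivial for bounded $n$, since $\hat B\asymp1/\tau$ on $\cG$. For large $n$ and small $\eta_0$, part (i) gives $\tilde B\ge\bar B/2$ on $\cG$, so $B^\circ=\tilde B$. Then $\hat B=\tilde B$ unless $\tilde B>1-\varepsilon$. In that case $\tau\le C$ and $1-\varepsilon\le\hat B\le\tilde B$, while $B\le1+CA_-$. This proves the first claim.

The second claim follows on $\cG$ from $|\hat A-A|=D|\hat B-B|/(B\hat B)$. Off $\cG$ it holds because $\hat B$, $\tilde B$, $B$ are bounded and $\hat A+D\le C\tau(1+\eta)$.

(iii) Put $a=\min(A,1)$, so that $1-B\ge ca$. Take $C_1$ large and $c_1$ small. If $a<C_1\varepsilon$, let $\cE$ be empty; then $\pi_n(A)$ is bounded below. Otherwise let $\cE=\{\eta\le c_1a\}$. On this event $B^\circ=\tilde B$ and $1-\tilde B\ge(1-B)/2\ge\varepsilon$. So $\hat B=\tilde B$ and $\hat A\ge D(1-\hat B)\ge ca$. The probability bound is (\ref{tail}).
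\end{proof}

We also need a fact about the design. Let $\Pi=I-KK'$, let $\mathbf D=\diag(D_j)$, and let $\iota$ be the $i$th coordinate vector of $R^m$. Then $|\Pi\iota|^2=q$ and $|k|^2=1-q$. Since $\mathbf D\iota=D\iota$,
\[
(\Lambda-DI)k=-K'\mathbf D\Pi\iota,\qquad k'(\Lambda-DI)k=\iota'\Pi(\mathbf D-DI)\Pi\iota .
\]
A Taylor expansion of a function $f$ about $D$ therefore gives
\begin{equation}\label{lev}
\sum_j\delta_j^2k_j^2\le Cq,\qquad |k'f(\Lambda)k-f(D)|\le Cq\sup_{[D_L,D_U]}(|f|+|\dot f|+|\ddot f|).
\end{equation}

\begin{lem}\label{mom}
Let $A\ge0$.
\begin{description}
\item (i) If $Y=1$, or $Y=\sum a_r\xi_r$ for constants with $\sum a_r^2=1$, then
\[
\tau^2E\{(\hat B-B)^2Y^21_{\cG}\}=2B^2/\tr P^2+O\{n^{-2}+\pi_n(A)/n\}.
\]
\item (ii) $M(A)=M_{approx}(A)+O\{\kappa+\pi_n(A)/n\}$.
\end{description}
\end{lem}
\begin{proof}
(i) By Lemma \ref{stoch} and H\"older's inequality, replacing $\hat B$ by $\tilde B$ costs $O(\pi_n(A)/n)$. On $\cG$,
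\[
\tau^2(\tilde B-B)^2=L_1^2+2L_1L_2+O(\eta^4+n^{-2}).
\]
Removing $1_{\cG}$ from the two polynomial terms costs $O(e^{-cn})$. By sign symmetry it is enough to treat $Y^2=1$ and $Y^2=\xi_r^2$. In both cases $EL_1^2Y^2=EL_1^2+O(n^{-2})$ and $EL_1Y^2=O(n^{-1})$.

Further, $E\chi_j\chi_l\chi_{l'}Y^2=0$ if some index other than $r$ occurs exactly once. Only $O(n)$ triples remain, so $EL_1L_2Y^2=O(n^{-2})$. Finally, $EL_1^2=2B^2/\tr P^2$.

(ii) We have $\hat\theta_i(\hat A)-\theta_i=e_i-\gamma$ and $E(e_i|z)=Dk'\Sigma_A^{-1}z$. Put $Q_a=(a+D)\Sigma_a^{-1}$ and $Y(a)=k'Q_aQ_Az$. Conditioning on $z$ gives the decomposition of Kackar and Harville (1984):
\begin{equation}\label{KH}
M(A)-G(A)=E(\gamma-Dk'\Sigma_A^{-1}z)^2=E\{(\hat B-B)^2Y(\hat A)^2\}.
\end{equation}
Since $|\gamma|\le C\sqrt n$ and $Dk'\Sigma_A^{-1}z$ is normal with bounded variance, $\cG^c$ contributes $O(e^{-cn})$. Next,
\[
Y(\hat A)-Y(A)=D^{-1}(\hat B-B)\,k'(DI-\Lambda)Q_{\hat A}Q_A^2z .
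\]
The diagonal of $Q_{\hat A}Q_A^2$ is bounded and monotone. By (\ref{abel}), the difference is at most $C|\hat B-B|\max_l|\sum_{j\le l}\delta_jk_jz_j|$ in absolute value. By L\'evy's inequality and (\ref{lev}), this maximum is $O(\sqrt{q\tau})$ in every $L^r$.

Also by (\ref{lev}), $\Var Y(A)=\tau^4k'\Sigma_A^{-3}k=\tau\{1+O(q)\}$. So replacing $Y(\hat A)$ by $Y(A)$ on $\cG$ costs $O(n^{-3/2}\sqrt q)=O(\kappa)$. Part (i) now gives
\[
M(A)-G(A)=2D^2/(\tau^3\tr P^2)+O\{\kappa+\pi_n(A)/n\}.
\]
By eigenvalue interlacing, $0\le\tau^2(\tr V^{-2}-\tr P^2)\le Cp$. Since $\tau^2\tr P^2\ge cn$, the leading term is $g_3(A)+O(p/n^2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of part (i)}
Fix a small constant $t_1\le D_L/(28D_U^2)\le t_0$. The integrand of $U$ is at most $e^{-ntT/4}$. Hence the range $t>t_1$ contributes $O(e^{-cn})$ both to $U$ and to the integral in (\ref{laplace}).

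For $t\le t_1$, the integrand of $U$ equals $\Gamma(t)$ on $\cG$, and both always lie in $[0,e^{nt_1D_U}]$. Their expectations thus differ by at most $e^{nt_1D_U}\Pr(\cG^c)$, which is $O(e^{-cn})$ if $t_1$ is small. By (\ref{laplace}) and Lemma \ref{zero},
\[
E\tilde B=EU=B+O(e^{-cn}).
\]
Lemma \ref{stoch} gives $|\hat B-\tilde B|\le C(\eta+\varepsilon)1_{\cE^c}$, and the right side has expectation $O(\rho)$. This proves the bias bound. The variance formula follows from Lemma \ref{mom}(i) with $Y=1$, the bias bound, and $\Pr(\cG^c)\le2e^{-cn}$.

\subsection{Proof of part (ii)}
The bounds on $\hat B$ follow from (\ref{clip}) and $B^\circ>0$. Both $\hat M$ and, by (\ref{KH}), $\hat M^{boot}$ are at least $g_1(\hat A)=D(1-\hat B)>0$. Also $\hat M^+\ge D/n$.

For fixed $A>0$ under R2, Lemma \ref{stoch}(ii), (\ref{tail}) and the Borel--Cantelli lemma give $\hat B\to B$ almost surely. So $0<\inf_m\hat B\le\sup_m\hat B<1$ almost surely, which is the form of Property 2 used by Hirose and Lahiri.

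\subsection{Proof of part (iii)}
Put $u=B/D\in[0,1/D]$ and $f_u(\lambda)=u/\{1+u(\lambda-D)\}$. The denominator is bounded away from zero, and
\[
g_2=D^2\{f_u(D)-k'f_u(\Lambda)k\},\qquad g_3=2D^2u\Big/\sum_{j=1}^m\{1+u(D_j-D)\}^{-2}.
\]
Apply (\ref{lev}) to the $u$-derivatives of $f_u$. It follows that the first two derivatives of $g_2+g_3$ with respect to $B$ are $O(q+1/n)$ on $[0,1]$. Since $g_1$ is affine in $B$,
\[
|EM_{approx}(\hat A)-M_{approx}(A)|\le C|E\hat B-B|+C(q+1/n)E(\hat B-B)^2\le C(\rho+\kappa).
\]
Lemma \ref{mom}(ii) completes the proof.

\subsection{Proof of part (iv)}
Lemma \ref{mom}(ii) is uniform on $[0,\infty)$, so $\hat M^{boot}=\hat M+O\{\kappa+\pi_n(\hat A)/n\}$. Now use part (iii) and Lemma \ref{stoch}(iii).

\subsection{Proof of part (v)}
Stein's identity gives $Ee_i\gamma=E(Dk'\Sigma_A^{-1}z\,\gamma)=Dk'E\nabla\gamma$. So the expression in parentheses in (\ref{Mt}) has mean $E(e_i-\gamma)^2=M(A)$. The other two terms have mean zero by Lemma \ref{zero}. Lemma \ref{det} supplies the growth conditions. Hence $E\tilde M=M(A)$.

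Let $Z=\max_l|\sum_{j\le l}k_jz_j|$, and note that $Z\le|z|\le C\sqrt{nT}$. For $r=1,2$, (\ref{abel}) and Lemma \ref{det}(ii) give
\[
|k'\Sigma_{\hat A}^{-r}z|\le CT^{-r}Z,\qquad |\hat A_z'k|\le CZ/n,\qquad |\hat A_z'\Sigma_{\tilde A}\Sigma_{\hat A}^{-r}k|\le CT^{1-r}Z/n .
\]
At $a=\hat A$, the matrix $\dot H$ has rank at most two, and
\[
|\dot H|\le CT^{-3},\qquad |\ddot H|\le CT^{-4},\qquad |\dot Hz|\le CT^{-3}Z,\qquad |z'\dot Hz|\le CT^{-3}Z^2 .
\]
Also $|\hat A_z||z|\le CT$ and $|\hat A_{zz}||z|\le C\sqrt T$. Insert these bounds in (\ref{NH}) with $\alpha=\hat A$, and use $z'Hz=\gamma^2$. Up to errors $O\{(1+Z^2/T)/n\}$, we get
\[
N[H(\hat A)z]=\gamma^2-D^2k'\Sigma_{\hat A}^{-1}k-(\tilde A-\hat A)\dot G(\hat A),\qquad k'\nabla\gamma=Dk'\Sigma_{\hat A}^{-1}k .
\]
The term $\gamma^2$ therefore cancels in (\ref{Mt}), and
\[
\tilde M=G(\hat A)+(\tilde A-\hat A)\dot G(\hat A)+N_G+O\{(1+Z^2/T)/n\}.
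\]
In particular, $|\tilde M|\le C$ for all data.

On $\cG$ we have $|\ddot G|\le C\tau^{-3}$ between $\tilde A$ and $\hat A$. So the first two terms equal $G(\tilde A)+O\{\tau^{-3}(\tilde A-\hat A)^2\}$. With $\zeta=Z/\sqrt\tau$, Lemma \ref{stoch} gives, for all $A\ge-D_L/4$,
\begin{equation}\label{Mexp}
\tilde M=G(A)+\dot G(A)S+O\{\eta^2+(1+\zeta^2)/n+A_-^2\}.
\end{equation}
This also holds off $\cG$, because $\tilde M$ is bounded and $\dot G(A)S=O(\eta)$.

Now let $A\ge0$. L\'evy's inequality gives $\Pr(\zeta>t)\le4e^{-ct^2}$. So the remainder in (\ref{Mexp}) is $O(1/n)$ in $L^2$, and
\[
\Var\tilde M=2\dot G(A)^2/\tr P^2+O(n^{-3/2}).
\]
Put $\Omega=\eta+(1+\zeta^2)/n$. Then $|\tilde M-G(A)|\le C\Omega$, and $G(A)\ge g_1(A)\ge c\min(A,1)$. Consequently
\[
0\le\hat M^+-\tilde M\le C\Omega\,1\{\Omega>c\min(A,1)\}.
\]
The event has probability $O(\pi_n(A))$, and $\Omega=O(\varepsilon)$ in $L^4$. Thus $\hat M^+-\tilde M=O(\rho)$ in $L^2$, which gives the remaining claims. \qed

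\section{Proof of Theorem \ref{lower}}

For an estimator $\check B\le1$, let $Y=D(1-\check B)$ and $t(A)=g_1(A)$. For an MSE estimator, let $Y$ be the estimator and $t(A)=E_A\tilde M$. In both cases $Y\ge0$, and the bias is $b(A)=E_AY-t(A)$ up to a constant factor.

By (\ref{Mexp}) and (\ref{lev}), in both cases $t(A)=A+O(A^2+1/m)$ for $|A|\le D_L/4$. Hence, for some $a_0\le D_L/4$ and large $m$,
\begin{equation}\label{neg}
b(-a)\ge-t(-a)\ge a/2\qquad\text{for }m^{-1/2}\le a\le a_0 .
\end{equation}
Let $p_A$ denote the density of $y$ when $\beta=0$.

\medskip
\noindent{\it Part (i).} Let $a=m^{-1/2}$ and $A_1=aD_L/\{2(a+D_L)\}=a/2+O(a^2)$. For every $j$,
\[
\frac2{A_1+D_j}\ge\frac1{D_j}+\frac1{a+D_j},\qquad \frac{\{D_j(a+D_j)\}^{1/2}}{A_1+D_j}\le1+Ca^2 .
\]
Thus $p_{A_1}\le C(p_0p_a)^{1/2}$, and the Cauchy--Schwarz inequality gives $(E_{A_1}Y)^2\le C\,E_0Y\,E_aY$. Suppose the bias were $o(a)$ on $[0,a]$ along a subsequence. The left side would be asymptotic to $a^2/4$, while the right side would be $o(a^2)$. This is impossible.

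\medskip
\noindent{\it Parts (ii) and (iii).} We use the classical two-constants theorem. If $b$ is holomorphic in a bounded domain and continuous on its closure, with $|b|\le L$ everywhere and $|b|\le\sigma$ on a part of the boundary, then $|b(\omega)|\le\sigma^\vartheta L^{1-\vartheta}$. Here $\vartheta$ is the harmonic measure of that part at $\omega$.

Define $p_\omega$ for complex $\omega$ by the usual formula. Consider a closed disc with diameter $[a_-,a_+]$, where $a_-\ge-D_L/2$. On this disc $\mathrm{Re}\,(\omega+D_j)^{-1}\ge(a_++D_j)^{-1}$, so $|p_\omega|\le C^mp_{a_+}$. We may assume that the supremum $\sigma$ to be bounded is at most $1$, and we take $a_+$ to be the right endpoint of the interval concerned. Then $E_{a_+}Y\le C$. Hence $b$ is holomorphic in the disc, continuous on its closure, and bounded by $e^{Cm}$.

For (iii), we may take $J=[a_1,a_2]\subset(0,\infty)$. Use the disc with diameter $[-D_L/2,a_2]$, slit along $J$. By (\ref{neg}), $a_0/2\le\sigma^\vartheta e^{Cm}$, with $\vartheta>0$ independent of $m$. This proves (iii).

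For (ii), use the disc $|\omega|\le2a$, slit along $[a,2a]$. By scaling, the harmonic measure $\vartheta$ of the slit at $-a$ is an absolute constant. A Gaussian integral gives
\[
\int|p_\omega|^2/p_0=\prod_j(1-|\omega|^2/D_j^2)^{-1/2}\le e^{Cma^2}.
\]
By the Cauchy--Schwarz inequality, $|b|\le Ce^{Cma^2}$ on the disc. So $a/2\le C\sigma^\vartheta e^{Cma^2}$. Since $ma^2\ge\log m$, we have $a\ge e^{-ma^2}$, and (ii) follows. \qed

\section{Proof of Theorem \ref{barrier}}

Suppose that both biases are $o(m^{-2})$, uniformly on $J$, along a subsequence.

\medskip
\noindent{\it Step 1: a limit function.} Put $\nu_j=(X'X/m)^{-1/2}x_j$. These vectors are bounded by R3. Pass to a further subsequence on which $p$ is constant, $\nu_i\to\nu$, and two measures converge weakly. The first puts mass $1/m$ at each point $D_j-D$, and has limit $\mu$. The second puts mass $\nu_j\nu_j'/m$ there, and has limit $\Xi$.

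Then $\Xi$ has total mass $I_p$ and is carried by the support of $\mu$. By hypothesis, $\mu$ is not the point mass at $0$. Define
\[
P_u(t)=\frac1{1+ut},\qquad f(u)=\int P_u^2\,d\mu,\qquad Q(u)=\int P_u\,d\Xi,
\]
\[
\Psi(u)=2/f(u)+\nu'Q(u)^{-1}\nu .
\]
Regard $r_m=m(\check M-g_1)$ as a function of $B$. By (\ref{regular}) and the definitions of $g_2$ and $g_3$, it converges uniformly on $I=B(J)$ to $r(B)=DB\,\Psi(B/D)$.

\medskip
\noindent{\it Step 2: $r$ is not affine on $I$.} The function $r$ is analytic near $[0,1]$, and $r(0)=0$. If it were affine on $I$, then $\Psi$ would equal a constant $c_0$ near $0$.

If $\mu$ is carried by $[0,\infty)$, then $2/f$ is strictly increasing and $\nu'Q^{-1}\nu$ is nondecreasing, so $\Psi$ is not constant. The case of $(-\infty,0]$ is the same with the directions reversed.

Suppose then that $\mu$ has mass on both sides of $0$. On $C^1[D_L-D,D_U-D]$ define the continuous bilinear form
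\[
\mathcal B(\varphi_1,\varphi_2)=\int\frac d{dt}\{t\varphi_1(t)\varphi_2(t)\}\,d\mu(t).
\]
For small $u\ne v$ we have $tP_uP_v=(P_v-P_u)/(u-v)$. Hence
\[
\mathcal B(P_u,1)=f(u),\qquad \mathcal B(P_u,P_v)=\frac{uf(u)-vf(v)}{u-v}=f(u)f(v)\,\frac{u/f(v)-v/f(u)}{u-v}.
\]
Substitute $2/f=c_0-\nu'Q^{-1}\nu$, and use $uQ(u)-vQ(v)=(u-v)\int P_uP_v\,d\Xi$. With $W_u(t)=f(u)P_u(t)Q(u)^{-1}\nu$, this gives
\[
2\mathcal B(P_u,P_v)=c_0\,\mathcal B(P_u,1)\mathcal B(P_v,1)-\int W_u'\,d\Xi\,W_v .
\]
By continuity the identity also holds for $u=v$. The integral is a positive semidefinite kernel in $(u,v)$, so
\begin{equation}\label{sig}
2\mathcal B(\varphi,\varphi)\le c_0\,\mathcal B(\varphi,1)^2
\end{equation}
for every $\varphi$ in the span of the $P_u$. Differentiating in $u$ at $0$ shows that the closure of this span contains all polynomials. So (\ref{sig}) holds on all of $C^1$.

Choose $(a_1,a_2)\ne(0,0)$ such that $\varphi=a_1\max(t,0)^2+a_2\min(t,0)^2$ has $\mathcal B(\varphi,1)=0$. Then
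\[
\mathcal B(\varphi,\varphi)=5a_1^2\int_{t>0}t^4d\mu+5a_2^2\int_{t<0}t^4d\mu>0,
\]
contrary to (\ref{sig}).

\medskip
\noindent{\it Step 3: a maximum principle.} Let $\ell$ be the affine function that agrees with $r$ at the ends of $I$. By Step 2, for a suitable sign and a small $a>0$, the function $\pm(r-\ell)(B)+aB^2$ is larger at some interior point of $I$ than at either end. Put $F_m(B)=\pm(r_m-\ell)(B)+aB^2$. By uniform convergence, there are points $B_m=B(A_m)$, bounded away from the ends of $I$, with $F_m(B_m)\ge\sup_IF_m-m^{-2}$.

By (\ref{abel}), $|k'\Sigma_{\check A}^{-1}z|\le CZ$, with $Z$ as in Appendix B. Hence $\check M(A)\le C(1+A)$ for all $A\ge0$, and so $|F_m(\check B)|\le Cm(1+\check A)$. Take expectations at $A=A_m$. The sixth moment condition gives
\[
EF_m(\check B)-F_m(B_m)\le m^{-2}+Cm\,E\{(1+\check A)1(\check A\notin J)\}=O(m^{-2}).
\]
On the other hand, the two assumed bias bounds give
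\[
E(r_m-\ell)(\check B)-(r_m-\ell)(B_m)=o(m^{-1}).
\]
Therefore $EF_m(\check B)-F_m(B_m)=a\Var\check B+o(m^{-1})$. By (\ref{regular}) this is at least $c/m$ for large $m$, a contradiction. \qed

\section{Proof of (\ref{bal}) in the balanced case}

Here $\hat B$ is a function of $s$, and $E\{(k'z)^2|s\}=(1-q)s$. So (\ref{KH}) becomes
\[
M(A)=D(1-B)+qDB+(1-q)E\{(\hat B-B)^2s\}.
\]
We replace $\hat B$ by $\hat B_U$. The two agree on $\cE$. On $\cG$, both integrands are $O(\eta^2+1/n)$ by Lemma \ref{stoch}. Off $\cG$, both are $O(1+1/s+s/\tau)$, which is bounded in $L^{5/4}$ because $n\ge3$. The replacement therefore costs $O(\pi_n(A)/n)$.

Since $Es=\tau$ and $E(1/s)=n/\{(n-2)\tau\}$, we have $E\{(\hat B_U-B)^2s\}=2DB/n$. Hence
\begin{align*}
M(A)&=D(1-B)+DB\{q+2(1-q)/n\}+O(\pi_n(A)/n),\\
M_{approx}(A)&=D(1-B)+DB(q+2/m).
\end{align*}
Both main terms are affine in $B$. Theorem \ref{main}(i) and Lemma \ref{stoch}(iii) now give (\ref{bal}). \qed

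\section*{References}
\begin{description}\small
\item Das, K., Jiang, J. and Rao, J.N.K. (2004). Mean squared error of empirical predictor. {\it Ann. Statist.} 32, 818--840.
\item Datta, G.S., Kubokawa, T., Molina, I. and Rao, J.N.K. (2011). Estimation of mean squared error of model-based small area estimators. {\it Test} 20, 367--388.
\item Datta, G.S. and Lahiri, P. (2000). A unified measure of uncertainty of estimated best linear unbiased predictors in small area estimation problems. {\it Statist. Sinica} 10, 613--627.
\item Fay, R.E. and Herriot, R.A. (1979). Estimates of income for small places: an application of James--Stein procedures to census data. {\it J. Amer. Statist. Assoc.} 74, 269--277.
\item Hall, P. and Martin, M.A. (1988). On bootstrap resampling and iteration. {\it Biometrika} 75, 661--671.
\item Hirose, M.Y. (2016). Second-order unbiased naive estimator of mean squared error for EBLUP in small-area estimation. arXiv:1612.04025.
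\item Hirose, M.Y. and Lahiri, P. (2017). A new model variance estimator for an area level small area model to solve multiple problems simultaneously. arXiv:1701.04176. Journal version: {\it Ann. Statist.} 46 (2018).
\item Hirose, M.Y. and Lahiri, P. (2021). Multi-goal prior selection: a way to reconcile Bayesian and classical approaches for random effects models. {\it J. Amer. Statist. Assoc.} 116. arXiv:1901.08245.
\item Hirose, M.Y. and Mano, S. (2020). Asymptotic bias reduction of maximum likelihood estimates via penalized likelihoods with differential geometry. arXiv:2011.14747.
\item Kackar, R.N. and Harville, D.A. (1984). Approximations for standard errors of estimators of fixed and random effects in mixed linear models. {\it J. Amer. Statist. Assoc.} 79, 853--862.
\item Koltchinskii, V. and Zhilova, M. (2019). Estimation of smooth functionals in normal models: bias reduction and asymptotic efficiency. arXiv:1912.08877.
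\item Lahiri, S.N., Maiti, T., Katzoff, M. and Parsons, V. (2007). Resampling-based empirical prediction: an application to small area estimation. {\it Biometrika} 94. arXiv:math/0604513.
\item Mira, A., Solgi, R. and Imparato, D. (2013). Zero variance Markov chain Monte Carlo for Bayesian estimators. {\it Stat. Comput.} 23, 653--662.
\item Morris, C.N. (1983). Parametric empirical Bayes inference: theory and applications. {\it J. Amer. Statist. Assoc.} 78, 47--55.
\item Prasad, N.G.N. and Rao, J.N.K. (1990). The estimation of the mean squared error of small-area estimators. {\it J. Amer. Statist. Assoc.} 85, 163--171.
\item Pukelsheim, F. (1981). On the existence of unbiased nonnegative estimates of variance covariance components. {\it Ann. Statist.} 9, 293--299.
\item Rao, J.N.K. and Molina, I. (2015). {\it Small Area Estimation}, 2nd ed. Wiley.
\item Rao, J.N.K. and Rao, J.S. (2026). Inferential issues in model-based small area estimation: some history and selective recent advances. arXiv:2611.04281.
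\item Stefanski, L.A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. {\it Comm. Statist. Theory Methods} 18, 4335--4358.
\item Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. {\it Ann. Statist.} 9, 1135--1151.
\end{description}

\end{document}
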